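\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fl}{\mathrm{Fl}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bmin}{\operatorname{min}}
\newcommand{\bmax}{\operatorname{max}}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
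\newtheorem{ex}[theorem]{Example}

\title{Tilted Richardson Varieties via Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Gao and Gao attached a tilted Richardson variety $\cT_{u,v}\subseteq\fl_n$ to every pair of permutations. They proved that it is irreducible, that it is stratified by the subintervals of a tilted Bruhat interval, and that its dimension is the distance from $u$ to $v$ in the quantum Bruhat graph. We give a short, self-contained proof of this theorem. An explicit formula identifies the open stratum with the space of parametrized rational curves of minimal degree between two opposite Schubert cells, and on that space the classical general position argument applies. The proof also shows that the open stratum is smooth, and it recovers the description of $\cT_{u,v}$ as a curve neighborhood together with its cohomology class.
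\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Schubert calculus} describes how the Schubert varieties of the flag variety $\fl_n$ meet. For $u\leq v$ in the Bruhat order, the intersection of the opposite Schubert variety $\Omega_u$ with the Schubert variety $X_v$ is a \emph{Richardson variety}. It is irreducible of dimension $\ell(v)-\ell(u)$, and its strata correspond to the subintervals of $[u,v]$. Behind these facts is the general position of $\Omega_u$ and $X_v$ \cite{Kle74,Ric92}.

\emph{Quantum Schubert calculus} replaces the points of $\Omega_u\cap X_v$ by rational curves from $\Omega_u$ to $X_v$. The Bruhat order then gives way to the \emph{quantum Bruhat graph} and its \emph{tilted Bruhat intervals} $[u,v]$, which Brenti, Fomin and Postnikov \cite{BFP99} defined for all $u,v\in S_n$. To match these intervals, Gao, Gao and Gao \cite{GGG23,GGG26} introduced the \emph{tilted Richardson varieties} $\cT_{u,v}$ and their open parts $\cT^\circ_{u,v}$, using rank conditions on cyclically consecutive rows (Definition~\ref{def:T}). Their main theorem reads as follows.

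\begin{theorem}[{\cite[Theorem~1.4]{GGG26}}]\label{thm:main}
Let $u,v\in S_n$, and let $\ell(u,v)$ be the distance from $u$ to $v$ in the quantum Bruhat graph. Then:
\begin{enumerate}
\item $\cT_{u,v}$ is closed in $\fl_n$, and $\cT^\circ_{u,v}$ is open in $\cT_{u,v}$;
\item the torus fixed point $e_w$ lies in $\cT_{u,v}$ if and only if $w\in[u,v]$;
\item $\cT_{u,v}=\bigsqcup_{[x,y]\subseteq[u,v]}\cT^\circ_{x,y}$;
\item $\dim\cT_{u,v}=\dim\cT^\circ_{u,v}=\ell(u,v)$;
\item $\cT_{u,v}$ is the closure of $\cT^\circ_{u,v}$;
\item $\cT_{u,v}$ and $\cT^\circ_{u,v}$ are irreducible.
\end{enumerate}
\end{theorem}

Since $\cT^\circ_{u,v}$ is not presented as an intersection of Borel orbits, the proof in \cite{GGG26} builds separate tools for the last three parts. It uses tilted Schubert cells for (4), skew tilted Schubert cells and identities among Pl\"ucker coordinates for (5), and a theory of tilted reduced words leading to a Deodhar decomposition for (6). Recently, He and Yu \cite{HY26} constructed varieties with analogous properties inside affine flag varieties of all types. They leave the comparison with $\cT_{u,v}$ as a conjecture, so their construction does not yield Theorem~\ref{thm:main}. This suggests the following problem.

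\begin{prob}\label{prob}
Derive the geometry of $\cT_{u,v}$ from general position, as in the classical case.
\end{prob}

We solve it by applying general position to curves instead of points. Let $q^{\delta(u,v)}$ be the weight of a shortest path from $u$ to $v$ in the quantum Bruhat graph.

\begin{theorem}\label{thm:curves}
The map $f\mapsto f(1)$ is an isomorphism
\[
\{f:\P^1\to\fl_n \text{ of degree }\delta(u,v)\ :\ f(0)\in\Omega_u^\circ,\ f(\infty)\in X_v^\circ\}\xrightarrow{\ \sim\ }\cT^\circ_{u,v}.
\]
Moreover, $\cT^\circ_{u,v}$ is smooth.
\end{theorem}

Smoothness was left open in \cite[Section~4.4]{GGG26}. Our proofs of Theorems~\ref{thm:main} and~\ref{thm:curves} rest on three observations.
\begin{itemize}
\item In the minimal degree, every Pl\"ucker coordinate of $f(z)$ is forced to be a monomial in $z$. This gives the isomorphism and a formula for its inverse.
\item Consecutive entries of $\delta(u,v)$ differ by at most one. Hence the space of all maps of this degree is open in a tower of projective bundles, and general position gives irreducibility and the dimension.
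\item A cyclic rotation turns any edge of the quantum Bruhat graph into a Bruhat edge. This reduces (5) to the closure relation for ordinary Schubert cells.
\end{itemize}
Beyond linear algebra, we use only textbook facts about Schubert cells, schemes of morphisms and vector bundles on $\P^1$. With two standard facts about stable maps, we also recover a second theorem of Gao, Gao and Gao.

\begin{theorem}[{\cite[Theorem~1.7]{GGG26}}]\label{thm:quantum}
The variety $\cT_{u,v}$ equals the two-point curve neighborhood $\Gamma_{\delta(u,v)}(\Omega_u,X_v)$. Its cohomology class is the coefficient of $q^{\delta(u,v)}$ in $\sigma_u\star\sigma_{w_0v}$, and $q^{\delta(u,v)}$ divides every monomial in $q$ that occurs in this product.
\end{theorem}

We do not treat the further results of \cite{GGG26} on Deodhar decompositions, total positivity and projections.

Several ingredients come from earlier work, although we prove them here. The statements in Sections~\ref{sec:comb} and~\ref{sec:def}, and the greedy path in Theorem~\ref{thm:paths}, are from \cite{GGG23,GGG26}, which build on Postnikov's work on minimal weights \cite{Pos05} and cyclic symmetry \cite{Pos01}. The connection with curves is also due to \cite{GGG26}, where it is deduced from Theorem~\ref{thm:main}; we reverse that order. Spaces of rational curves in $\fl_n$ are known to be irreducible in every degree \cite{Kim95,Tho98,KP01}, and Lemma~\ref{lem:tower} is an easy special case. Lemma~\ref{lem:general} is a form of the argument of Kleiman and Richardson, which Buch, Chaput, Mihalcea and Perrin applied to curves in \cite[Section~3]{BCMP13}. Conditions on Pl\"ucker polynomials like those in Lemma~\ref{lem:order} are familiar for Grassmannians \cite{Sot01}, and Kato \cite{Kat21} relates spaces of quasi-maps to semi-infinite Richardson varieties.

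Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:comb} describes shortest paths. Section~\ref{sec:def} defines $\cT_{u,v}$ and proves parts (1)--(3) of Theorem~\ref{thm:main}. Section~\ref{sec:curves} studies rational curves, and Section~\ref{sec:geometry} deduces parts (4)--(6) and Theorem~\ref{thm:curves}. Section~\ref{sec:quantum} proves Theorem~\ref{thm:quantum}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Quantum Bruhat Graph}

For $w=w_1\cdots w_n\in S_n$, let $w[k]:=\{w_1,\dots,w_k\}$ and let $\ell(w)$ be the number of inversions. For $i<j$, the permutation $wt_{ij}$ is obtained by swapping $w_i$ and $w_j$. The \emph{cyclic interval} $[a,b)_c\subseteq[n]$ is $\{a,a+1,\dots,b-1\}$, read modulo $n$ and empty if $a=b$. We put $(a,b)_c:=[a,b)_c\setminus\{a\}$.

The \emph{quantum Bruhat graph} has vertex set $S_n$ and directed edges $w\to wt_{ij}$ of two kinds:
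\begin{itemize}
\item \emph{Bruhat edges}, of weight $1$, when $\ell(wt_{ij})=\ell(w)+1$;
\item \emph{quantum edges}, of weight $q_i\cdots q_{j-1}$, when $\ell(wt_{ij})=\ell(w)+1-2(j-i)$.
\end{itemize}
The weight of a path is the product of the weights of its edges. We write $q^d:=\prod q_k^{d_k}$ and $|d|:=\sum d_k$.

We have $|\ell(wt_{ij})-\ell(w)|=1+2c$, where $c$ counts the positions $m$ with $i<m<j$ and $w_m$ between $w_i$ and $w_j$. Hence $w\to wt_{ij}$ is an edge exactly when no $w_m$ with $i<m<j$ lies in $(w_i,w_j)_c$, and such an edge is a Bruhat edge exactly when $w_i<w_j$. Let $\tau:=23\cdots n1$. It follows that $w\mapsto\tau w$ is an automorphism of the unweighted graph, which we call \emph{rotation}. Every edge $w\to wt_{ij}$ becomes a Bruhat edge after rotating until $w_i=1$.

Let $\ell(u,v)$ be the length of a shortest path from $u$ to $v$. The \emph{tilted Bruhat interval} $[u,v]$ consists of the vertices on such paths. As usual, we call $[x,y]$ a \emph{subinterval} of $[u,v]$, and write $[x,y]\subseteq[u,v]$, if
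\[
\ell(u,x)+\ell(x,y)+\ell(y,v)=\ell(u,v).
\]

\subsection{Schubert Varieties}

For $a\in[n]$, order $[n]$ by $a<_a\dots<_a n<_a1<_a\dots<_a a-1$. The proper initial segments of this order are the sets $[a,r)_c$, and the proper final segments are the sets $[r,a)_c$. For $k$-subsets $I,J\subseteq[n]$, the \emph{shifted Gale order} is given by
\[
I\leq_aJ\iff|I\cap S|\geq|J\cap S|\text{ for all initial segments $S$ of }<_a.
\]
Equivalently, $|I\cap S|\leq|J\cap S|$ for all final segments $S$. Clearly $I\leq_aJ$ if and only if $\tau I\leq_{\tau(a)}\tau J$.

For $V\in\gr_{k,n}$, let $\Delta_K(V)$ be its Pl\"ucker coordinates and put $\cB(V):=\{K:\Delta_K(V)\neq0\}$. Let $\rank_S V$ be the dimension of the projection of $V$ to the coordinates in $S$. Let $\bmin_aV$ (resp.\ $\bmax_aV$) be the set of positions that occur as the $<_a$-first (resp.\ $<_a$-last) nonzero entry of a vector of $V$. Gaussian elimination gives the following facts.
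\begin{enumerate}
\item[(G1)] The sets $\bmin_aV$ and $\bmax_aV$ are the least and greatest elements of $\cB(V)$ under $\leq_a$.
\item[(G2)] $\rank_SV$ equals $|S\cap\bmin_aV|$ if $S$ is an initial segment of $<_a$, and $|S\cap\bmax_aV|$ if $S$ is a final segment.
\item[(G3)] If $V\subseteq V'$, then $\bmin_aV\subseteq\bmin_aV'$ and $\bmax_aV\subseteq\bmax_aV'$.
\end{enumerate}

Let $G:=\mathrm{GL}_n(\C)$, with upper and lower triangular subgroups $B$ and $B_-$. Then $\fl_n=G/B$, and the torus fixed points are the coordinate flags $e_w$. The Schubert cells are
\begin{align*}
\Omega_u^\circ&=B_-e_u=\{F_\bullet:\bmin_1F_k=u[k]\text{ for all }k\},\\
X_v^\circ&=Be_v=\{F_\bullet:\bmax_1F_k=v[k]\text{ for all }k\}.
\end{align*}
They are smooth and irreducible, of codimensions $\ell(u)$ and $\binom n2-\ell(v)$. Their closures $\Omega_u$ and $X_v$ are given by the conditions $\bmin_1F_k\geq_1u[k]$ and $\bmax_1F_k\leq_1v[k]$, respectively. See \cite[Chapter~10]{Ful97}.

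\section{Combinatorics of Tilted Bruhat Intervals}\label{sec:comb}

In this section, we express distances and intervals in the quantum Bruhat graph through one function on pairs of subsets.

\subsection{Depths and Cuts}

\begin{defin}
For $k$-subsets $I,J\subseteq[n]$ and $1\leq r\leq n+1$, put
\[
h_{I,J}(r):=|J\cap[r-1]|-|I\cap[r-1]|,\qquad\delta(I,J):=\max_rh_{I,J}(r).
\]
We call $\delta(I,J)$ the \emph{depth}, and we call $a\in[n]$ a \emph{cut} for $(I,J)$ if $I\leq_aJ$. For $u,v\in S_n$, put $\delta_k(u,v):=\delta(u[k],v[k])$ and $\delta(u,v):=(\delta_1(u,v),\dots,\delta_{n-1}(u,v))$. For $\ba\in[n]^n$, define a partial order on $S_n$ by $u\leq_\ba v$ if $u[k]\leq_{a_k}v[k]$ for all $k$.
\end{defin}

Note that $h_{I,J}(1)=h_{I,J}(n+1)=0$ and $|J\cap[a,r)_c|-|I\cap[a,r)_c|=h_{I,J}(r)-h_{I,J}(a)$. Therefore
\begin{equation}\label{eq:cut}
I\leq_aJ\iff h_{I,J}(a)=\delta(I,J).
\end{equation}
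In particular, cuts exist, so every pair $u,v$ satisfies $u\leq_\ba v$ for some $\ba$. Also, $\delta(I,J)=0$ if and only if $I\leq_1J$.

\begin{lemma}\label{lem:chain}
Let $I=K_0,K_1,\dots,K_m=J$ be $k$-subsets, and let $a$ be any cut for $(I,J)$. Then $\sum_{s}\delta(K_{s-1},K_s)\geq\delta(I,J)$, with equality if and only if $K_0\leq_aK_1\leq_a\dots\leq_aK_m$.
\end{lemma}
\begin{proof}
We have $\delta(I,J)=h_{I,J}(a)=\sum_sh_{K_{s-1},K_s}(a)$. Each summand is at most $\delta(K_{s-1},K_s)$, and \eqref{eq:cut} says when it is equal.
\end{proof}

The equality in this lemma does not involve $a$. Hence the set $\{K:I\leq_aK\leq_aJ\}$ and the order $\leq_a$ on it are the same for all cuts $a$. We denote this poset by $[I,J]$.

\begin{lemma}\label{lem:common}
Let $u,v\in S_n$ and $0\leq k<n$. Then $|\delta_{k+1}(u,v)-\delta_k(u,v)|\leq1$, and the pairs $(u[k],v[k])$ and $(u[k+1],v[k+1])$ have a common cut.
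\end{lemma}
\begin{proof}
The difference of the two functions $h$ is $h_{\{u_{k+1}\},\{v_{k+1}\}}$, whose values lie in $\{0,1\}$ or in $\{0,-1\}$. So we may name them $g,g'$ with $g\leq g'\leq g+1$. If $\max g'=\max g$, then every maximum point of $g$ is one of $g'$. Otherwise $\max g'=\max g+1$, and every maximum point of $g'$ is one of $g$.
\end{proof}

\subsection{Shortest Paths}

\begin{theorem}\label{thm:paths}
For all $u,v\in S_n$, we have $\ell(u,v)=\ell(v)-\ell(u)+2|\delta(u,v)|$. A path from $u$ to $v$ is shortest if and only if its weight is $q^{\delta(u,v)}$.
\end{theorem}
\begin{proof}
The number $\delta_k(w,wt_{ij})$ is $1$ if $i\leq k<j$ and $w_i>w_j$, and is $0$ otherwise. So every edge $w\to w'$ has weight $q^{\delta(w,w')}$ and satisfies $\ell(w')-\ell(w)+2|\delta(w,w')|=1$. Thus a path from $u$ to $v$ of weight $q^e$ has length $\ell(v)-\ell(u)+2|e|$. By Lemma~\ref{lem:chain}, $e\geq\delta(u,v)$ coordinatewise. It remains to find a path with $e=\delta(u,v)$.

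Fix $\ba$ with $u\leq_\ba v$. We claim that if $u\neq v$, then there is an edge $u\to u'$ with $u\leq_\ba u'\leq_\ba v$. Iterating the claim gives a strictly increasing path, which must end at $v$ and has $e=\delta(u,v)$ by Lemma~\ref{lem:chain}.

Let $i$ be the first position with $u_i\neq v_i$. The claim is invariant under rotating $u$, $v$ and $\ba$, so assume $u_i=1$. Let $j>i$ be the first position with $u_j\leq v_i$; it exists because $v_i$ appears in $u$ after position $i$. Then $u\to u':=ut_{ij}$ is a Bruhat edge, so $\delta(u,u')=0$. By Lemma~\ref{lem:chain}, it suffices to show that $\delta_k(u',v)=\delta_k(u,v)$ for all $k$.

We may assume $i\leq k<j$, since otherwise $u'[k]=u[k]$. Then $h_{u'[k],v[k]}$ is obtained from $h:=h_{u[k],v[k]}$ by adding $1$ at each $r$ with $1<r\leq u_j$. For such $r$, the elements of $u[k]$ in $[r,v_i]$ all lie in $u[i-1]=v[i-1]$, by the choice of $j$. The set $v[k]$ contains these elements and also $v_i$. Hence
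\[
h(v_i+1)-h(r)=|v[k]\cap[r,v_i]|-|u[k]\cap[r,v_i]|\geq1.
\]
So $h(r)<\max h$ for these $r$, and the maximum does not change.
\end{proof}

\begin{cor}\label{cor:interval}
Suppose $u\leq_\ba v$. Then
\[
[x,y]\subseteq[u,v]\iff\delta(u,x)+\delta(x,y)+\delta(y,v)=\delta(u,v)\iff u\leq_\ba x\leq_\ba y\leq_\ba v.
\]
In particular, $w\in[u,v]$ if and only if $u\leq_\ba w\leq_\ba v$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:paths}, the first condition says $|\delta(u,x)|+|\delta(x,y)|+|\delta(y,v)|=|\delta(u,v)|$. Apply Lemma~\ref{lem:chain} to each coordinate.
\end{proof}

\begin{ex}\label{ex:one}
Let $u=4231$ and $v=3142$. For $k=1,2,3$, the values of $h_{u[k],v[k]}$ at $r=1,2,3,4$ are $(0,0,0,1)$, $(0,1,0,1)$ and $(0,1,0,0)$. So the sets of cuts are $\{4\}$, $\{2,4\}$ and $\{2\}$. We get $\delta(u,v)=(1,1,1)$ and $\ell(u,v)=3-5+6=4$.
\end{ex}

\section{Definition and Stratification of Tilted Richardson Varieties}\label{sec:def}

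In this section, we recall the definition from \cite{GGG26} and prove the first half of Theorem~\ref{thm:main}. All subvarieties carry their reduced structure.

\begin{defin}\label{def:T}
Let $u,v\in S_n$ and choose $\ba$ with $u\leq_\ba v$. The \emph{tilted Richardson variety} $\cT_{u,v}$ is the set of $F_\bullet\in\fl_n$ such that, for all $r,k\in[n]$,
\[
\rank_{[a_k,r)_c}F_k\leq|u[k]\cap[a_k,r)_c|\quad\text{and}\quad\rank_{[r,a_k)_c}F_k\leq|v[k]\cap[r,a_k)_c|.
\]
The \emph{open tilted Richardson variety} $\cT^\circ_{u,v}$ is the subset where all of these are equalities.
\end{defin}

By (G2), the inequalities say that $u[k]\leq_{a_k}\bmin_{a_k}F_k$ and $\bmax_{a_k}F_k\leq_{a_k}v[k]$. The equalities say that $\bmin_{a_k}F_k=u[k]$ and $\bmax_{a_k}F_k=v[k]$. So by (G1),
\begin{equation}\label{eq:T}
\begin{aligned}
\cT_{u,v}&=\{F_\bullet\in\fl_n:\cB(F_k)\subseteq[u[k],v[k]]\text{ for all }k\},\\
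\cT^\circ_{u,v}&=\{F_\bullet\in\cT_{u,v}:\Delta_{u[k]}(F_k)\,\Delta_{v[k]}(F_k)\neq0\text{ for all }k\}.
\end{aligned}
\end{equation}
Thus neither set depends on $\ba$. Letting $\tau$ act on $\C^n$ by permuting the coordinates, we also get
\begin{equation}\label{eq:rotate}
\tau\,\cT_{u,v}=\cT_{\tau u,\tau v},\qquad\tau\,\cT^\circ_{u,v}=\cT^\circ_{\tau u,\tau v}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Part (1) is clear from \eqref{eq:T}. For $F_\bullet=e_w$ we have $\cB(F_k)=\{w[k]\}$, so (2) follows from Corollary~\ref{cor:interval}.

For (3), fix $\ba$ with $u\leq_\ba v$. If $[x,y]\subseteq[u,v]$, then $u\leq_\ba x\leq_\ba y\leq_\ba v$. So $\cT^\circ_{x,y}$ consists of the flags with $\bmin_{a_k}F_k=x[k]$ and $\bmax_{a_k}F_k=y[k]$ for all $k$. These sets are pairwise disjoint and lie in $\cT_{u,v}$.

Conversely, let $F_\bullet\in\cT_{u,v}$. Then $I_k:=\bmin_{a_k}F_k$ and $J_k:=\bmax_{a_k}F_k$ are the least and greatest elements of $\cB(F_k)$ in the poset $[u[k],v[k]]$. Hence they can be computed with any cut for $(u[k],v[k])$. Using a common cut for $k$ and $k+1$ (Lemma~\ref{lem:common}), we get $I_k\subseteq I_{k+1}$ and $J_k\subseteq J_{k+1}$ from (G3). So $I_k=x[k]$ and $J_k=y[k]$ for permutations $x,y$ with $u\leq_\ba x\leq_\ba y\leq_\ba v$, and $F_\bullet\in\cT^\circ_{x,y}$.
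\end{proof}

\section{Rational Curves in the Flag Variety}\label{sec:curves}

In this section, we identify $\cT^\circ_{u,v}$ with a space of curves and determine the geometry of that space.

A morphism $f:\P^1\to\fl_n$ has components $f_k:\P^1\to\gr_{k,n}$. It has \emph{degree} $d=(d_1,\dots,d_{n-1})$ if each $f_k$ has degree $d_k$ in the Pl\"ucker embedding. We set $d_0=d_n=0$. The Pl\"ucker coordinates of $f_k$ are then polynomials $p_K(z)$, unique up to a common scalar, with no common zero and with largest degree $d_k$. Equivalently, $f$ is a flag of subbundles $\cF_k\subseteq\cO_{\P^1}^n$ of rank $k$ and degree $-d_k$.

Let $M_d$ be the scheme of morphisms of degree $d$. For $Y,Y'\subseteq\fl_n$, put
\[
M_d(Y,Y'):=\{f\in M_d:f(0)\in Y,\ f(\infty)\in Y'\},
\]
and let $\ev:M_d\to\fl_n$ be the map $f\mapsto f(1)$.

\subsection{Curves of Minimal Degree}

\begin{lemma}\label{lem:order}
Let $f\in M_d(\Omega_u,X_v)$, and let $K$ be a $k$-subset. If $z^m$ occurs in $p_K(z)$, then
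\[
\delta(u[k],K)\leq m\leq d_k-\delta(K,v[k]).
\]
\end{lemma}
\begin{proof}
Near $z=0$, write a local frame of $\cF_k$ as an $n\times k$ matrix $A(z)$. Its maximal minors are the $p_K$, up to a common unit. Since $f(0)\in\Omega_u$, the first $r-1$ rows of $A(0)$ have rank at most $|u[k]\cap[r-1]|$. So the square submatrix of $A(0)$ with rows $K$ has corank at least
\[
|K\cap[r-1]|-|u[k]\cap[r-1]|=h_{u[k],K}(r).
\]
A determinant vanishes to order at least the corank of its matrix. Maximizing over $r$ gives the lower bound.

Near $z=\infty$, the minors of a local frame are the $z^{-d_k}p_K$, up to a common unit. Since $f(\infty)\in X_v$, the corank is now at least $|K\cap[r,n]|-|v[k]\cap[r,n]|=h_{K,v[k]}(r)$. This gives the upper bound.
\end{proof}

\begin{prop}\label{prop:iso}
Let $d=\delta(u,v)$. Then $\ev$ maps $M_d(\Omega_u,X_v)$ injectively into $\cT_{u,v}$, and it maps $M_d(\Omega^\circ_u,X^\circ_v)$ isomorphically onto $\cT^\circ_{u,v}$.
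\end{prop}
\begin{proof}
For a given $k$, write $I=u[k]$ and $J=v[k]$, so that $d_k=\delta(I,J)$. Let $f\in M_d(\Omega_u,X_v)$ and $F_\bullet=f(1)$. If $p_K\neq0$, then Lemma~\ref{lem:order} gives $\delta(I,K)+\delta(K,J)\leq\delta(I,J)$. By Lemma~\ref{lem:chain}, equality holds and $K\in[I,J]$. The two bounds in Lemma~\ref{lem:order} therefore coincide, and up to a common scalar,
\begin{equation}\label{eq:monomial}
p_K(z)=\Delta_K(F_k)\,z^{\delta(I,K)}.
\end{equation}
So $F_\bullet$ lies in $\cT_{u,v}$ and determines $f$. If $f(0)\in\Omega_u^\circ$ and $f(\infty)\in X_v^\circ$, then $p_I$ and $p_J$ are nonzero, so $F_\bullet\in\cT^\circ_{u,v}$.

Conversely, given $F_\bullet\in\cT^\circ_{u,v}$, define $p_K$ by \eqref{eq:monomial}. For $K\in\cB(F_k)$ we have $\delta(I,K)+\delta(K,J)=d_k$. So all $p_K$ have degree at most $d_k$, while $p_I$ is a nonzero constant and $p_J$ has degree $d_k$. Hence they define a map $f_k$ of degree $d_k$ from $\P^1$ to projective space.

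Let $\lambda_a(z)$ be the diagonal matrix whose first $a-1$ diagonal entries are $z$ and whose others are $1$. If $a$ is a cut for $(I,J)$ and $K\in\cB(F_k)$, then $\delta(I,K)=|K\cap[a-1]|-|I\cap[a-1]|$ by \eqref{eq:cut}. Thus
\begin{equation}\label{eq:orbit}
f_k(z)=\lambda_a(z)F_k\qquad\text{for all $z\in\C^*$ and every cut $a$ for $(I,J)$}.
\end{equation}
Taking a common cut for $k$ and $k+1$ (Lemma~\ref{lem:common}), we see that $f_k(z)\subseteq f_{k+1}(z)$ for $z\in\C^*$. Since $\fl_n$ is closed in the product of projective spaces, the $f_k$ define a point $f\in M_d$, and $f(1)=F_\bullet$.

The set $\cB(f_k(0))$ contains $I$, and its elements satisfy $\delta(I,K)=0$, that is, $I\leq_1K$. So $f(0)\in\Omega_u^\circ$. Likewise, $\cB(f_k(\infty))$ contains $J$ and its elements satisfy $\delta(K,J)=0$, so $f(\infty)\in X_v^\circ$. Finally, \eqref{eq:monomial} defines a morphism $\P^1\times\cT^\circ_{u,v}\to\fl_n$. So the inverse $F_\bullet\mapsto f$ of $\ev$ is a morphism.
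\end{proof}

\begin{ex}
Let $u,v$ be as in Example~\ref{ex:one}, and let $\alpha,\beta,\gamma,\varepsilon\in\C^*$. Let $f_k(z)$ be the span of the first $k$ columns of
\[
\begin{pmatrix}\alpha z&0&0\\ \beta z&1&0\\ \beta\gamma z&\gamma&1\\ 1&0&\varepsilon\end{pmatrix}.
\]
Then $F_\bullet=f(1)$ lies in $\cT^\circ_{u,v}$, and \eqref{eq:orbit} reads
\[
f_1(z)=\lambda_4(z)F_1,\qquad f_2(z)=\lambda_4(z)F_2=\lambda_2(z)F_2,\qquad f_3(z)=\lambda_2(z)F_3.
\]
The two expressions for $f_2(z)$ are what keep the subspaces nested.
\end{ex}

\subsection{A Tower of Projective Bundles}

By Lemma~\ref{lem:common}, the next lemma applies to $d=\delta(u,v)$.

\begin{lemma}\label{lem:tower}
Suppose $d_{k+1}\geq d_k-1$ for $0\leq k<n$. Then $M_d$ is empty, or it is smooth and irreducible of dimension $\binom n2+2|d|$.
\end{lemma}
\begin{proof}
Let $M^{(k)}$ be the scheme of partial flags $\cF_1\subseteq\dots\subseteq\cF_k$ of subbundles of $\cO^n$ with the given ranks and degrees. Thus $M^{(0)}$ is a point and $M^{(n)}=M_d$. Given a point of $M^{(k)}$, the bundle $\cQ:=\cO^n/\cF_k$ has rank $n-k$ and degree $d_k$. Put $m:=d_{k+1}-d_k$. To choose $\cF_{k+1}$ is to choose a subbundle $\cO(-m)\subseteq\cQ$, that is, a nowhere vanishing section of $\cQ(m)$ up to scale.

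The group $H^1(\cQ(m))$ is a quotient of $H^1(\cO(m))^n$, which vanishes because $m\geq-1$. By Riemann--Roch,
\[
\dim H^0(\cQ(m))=d_k+(n-k)(m+1).
\]
By cohomology and base change \cite[Theorem~III.12.11]{Har77}, these spaces form a vector bundle on $M^{(k)}$ whose formation commutes with base change. Hence $M^{(k+1)}$ is an open subscheme of the associated projective bundle. By induction, $M_d$ is empty, or it is smooth and irreducible of dimension
\[
\sum_{k=0}^{n-1}\bigl(d_k+(n-k)(d_{k+1}-d_k)+(n-k-1)\bigr)=|d|+|d|+\binom n2.\qedhere
\]
\end{proof}

\subsection{General Position}

\begin{lemma}\label{lem:general}
Let $M$ be an irreducible $G$-variety with equivariant morphisms $\varphi,\psi:M\to\fl_n$. Put
\[
N:=\varphi^{-1}(\Omega_u)\cap\psi^{-1}(X_v),\qquad N^\circ:=\varphi^{-1}(\Omega^\circ_u)\cap\psi^{-1}(X^\circ_v).
\]
If $N\neq\emptyset$, then $N$ is irreducible of dimension $\dim M-\binom n2+\ell(v)-\ell(u)$, and $N^\circ$ is open and dense in $N$. If $M$ is smooth, then so is $N^\circ$.
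\end{lemma}
\begin{proof}
Let
\[
Z:=\{(g,h,p)\in G\times G\times M:\varphi(p)\in g\Omega_u,\ \psi(p)\in hX_v\},
\]
and define $Z^\circ\subseteq Z$ in the same way using the cells. Locally on $M$, we can lift $\varphi,\psi$ to morphisms $\tilde\varphi,\tilde\psi$ with values in $G$. The substitution $(g,h,p)\mapsto(g^{-1}\tilde\varphi(p),h^{-1}\tilde\psi(p),p)$ shows that $Z\to M$ is Zariski locally trivial with fiber $\overline{B_-uB}\times\overline{BvB}$, and that $Z^\circ$ is the subbundle with fiber $B_-uB\times BvB$. Hence $Z$ is irreducible, with
\[
\dim Z=\dim M+2\dim G-\tbinom n2+\ell(v)-\ell(u).
\]
Moreover, $Z^\circ$ is open and dense in $Z$, and it is smooth if $M$ is.

Let $U\subseteq G\times G$ be the dense open set where $g^{-1}h\in B_-B$. On $U$, the LU decomposition $g^{-1}h=b_-b$, with $b_-\in B_-$ unipotent and $b\in B$, depends algebraically on $(g,h)$. The element $\gamma:=gb_-=hb^{-1}$ satisfies $\gamma\Omega_u^\circ=g\Omega_u^\circ$ and $\gamma X_v^\circ=hX_v^\circ$, and likewise for the closures. So $(g,h,p)\mapsto(g,h,\gamma^{-1}p)$ identifies the open parts of $Z$ and $Z^\circ$ over $U$ with $U\times N$ and $U\times N^\circ$. All the assertions follow.
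\end{proof}

\section{Geometric Properties of Tilted Richardson Varieties}\label{sec:geometry}

We now finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:curves}. Let $d=\delta(u,v)$. If $M_d$ is nonempty, then by Lemma~\ref{lem:tower} we may apply Lemma~\ref{lem:general} to $M_d$, with $\varphi(f)=f(0)$ and $\psi(f)=f(\infty)$. So in every case $M_d(\Omega_u^\circ,X_v^\circ)$ is dense in $M_d(\Omega_u,X_v)$. With Proposition~\ref{prop:iso}, this gives
\begin{equation}\label{eq:dense}
\ev\bigl(M_{\delta(u,v)}(\Omega_u,X_v)\bigr)\subseteq\overline{\cT^\circ_{u,v}}\qquad\text{for all }u,v\in S_n.
\end{equation}

\subsection{Closure Relations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
We induct on $\ell(u,v)$. By parts (1) and (3), it suffices to show that $\cT^\circ_{x,y}\subseteq\overline{\cT^\circ_{u,v}}$ for every subinterval $[x,y]\subseteq[u,v]$ with $(x,y)\neq(u,v)$. There are none if $u=v$. Choose a shortest path from $u$ to $v$ that visits $x$ and then $y$.

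Suppose $y\neq v$, and let $v'\to v$ be the last edge of the path. By \eqref{eq:rotate}, we may rotate and assume that it is a Bruhat edge. Then $X^\circ_{v'}\subseteq X_v$, and $\delta(u,v')=\delta(u,v)=:d$ by Corollary~\ref{cor:interval}. Proposition~\ref{prop:iso} and \eqref{eq:dense} give
\[
\cT^\circ_{u,v'}=\ev\bigl(M_d(\Omega_u^\circ,X^\circ_{v'})\bigr)\subseteq\ev\bigl(M_d(\Omega_u,X_v)\bigr)\subseteq\overline{\cT^\circ_{u,v}}.
\]
Since $[x,y]\subseteq[u,v']$, part (3) and the induction hypothesis give
\[
\cT^\circ_{x,y}\subseteq\cT_{u,v'}=\overline{\cT^\circ_{u,v'}}\subseteq\overline{\cT^\circ_{u,v}}.
\]

If $y=v$, then $x\neq u$. We rotate so that the first edge $u\to u'$ is a Bruhat edge. Then $\Omega^\circ_{u'}\subseteq\Omega_u$ and $\delta(u',v)=\delta(u,v)$, and the same argument applies with $\cT_{u',v}$ in place of $\cT_{u,v'}$.
\end{proof}

\subsection{Irreducibility, Dimension and Smoothness}

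\begin{proof}[Proof of Theorem~\ref{thm:main}(4),(6) and Theorem~\ref{thm:curves}]
We have $e_u\in\cT_{u,v}$, so $\cT^\circ_{u,v}$ is nonempty by part (5). Proposition~\ref{prop:iso} identifies it with $M_d(\Omega_u^\circ,X_v^\circ)$ for $d=\delta(u,v)$. By Lemmas~\ref{lem:tower} and~\ref{lem:general}, it is smooth and irreducible of dimension
\[
\tbinom n2+2|d|-\tbinom n2+\ell(v)-\ell(u),
\]
which is $\ell(u,v)$ by Theorem~\ref{thm:paths}. Its closure $\cT_{u,v}$ is then irreducible of the same dimension.
\end{proof}

\section{Connections to Quantum Schubert Calculus}\label{sec:quantum}

In this section, we prove Theorem~\ref{thm:quantum}. Let $\overline M_d:=\overline M_{0,3}(\fl_n,d)$ be the space of stable maps, with evaluation maps $\ev_1,\ev_2,\ev_3$. The \emph{two-point curve neighborhood} is
\[
\Gamma_d(\Omega_u,X_v):=\ev_3\bigl(\ev_1^{-1}(\Omega_u)\cap\ev_2^{-1}(X_v)\bigr).
\]
Let $w_0:=n\cdots21$ and $\sigma_w:=[\Omega_w]=[X_{w_0w}]$. The classes $\sigma_w$ and $\sigma_{w_0w}$ form dual bases of $H^*(\fl_n)$, and the quantum product is
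\[
\sigma_u\star\sigma_{w_0v}=\sum_{d,w}c_{u,w}^{v,d}\,q^d\sigma_{w_0w}.
\]
Here the sum is over $\ell(w)=\ell(v)-\ell(u)+2|d|$, and $c_{u,w}^{v,d}$ is the degree $d$ Gromov--Witten invariant of $\sigma_u,\sigma_{w_0v},\sigma_w$. We use two facts from \cite[Theorems~1--3 and Lemma~14]{FP97}.
\begin{enumerate}
\item[(Q1)] $\overline M_d$ is a projective $G$-variety with equivariant evaluation maps. It contains $M_d$, with marked points $0,\infty,1$, as a dense open subset.
\item[(Q2)] For general $g\in G$, the invariant $c_{u,w}^{v,d}$ is the number of $f\in M_d(\Omega_u,X_v)$ with $f(1)\in g\Omega_w$.
\end{enumerate}
In \cite{FP97}, the count (Q2) is stated for three general translates. The element $\gamma$ from the proof of Lemma~\ref{lem:general} moves the first two back to $\Omega_u$ and $X_v$.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Let $d=\delta(u,v)$. By (Q1) and Lemma~\ref{lem:tower}, $\overline M_d$ is irreducible. The projective variety $\ev_1^{-1}(\Omega_u)\cap\ev_2^{-1}(X_v)$ contains $M_d(\Omega_u^\circ,X_v^\circ)$ as a nonempty open subset, and it is irreducible by Lemma~\ref{lem:general}. So its image under $\ev_3$ is $\overline{\cT^\circ_{u,v}}=\cT_{u,v}$.

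Let $\ell(w)=\ell(u,v)$, and let $g\in G$ be general. By Kleiman's transversality theorem \cite{Kle74}, $g\Omega_w$ meets $\cT_{u,v}$ in exactly $\int[\cT_{u,v}]\cdot\sigma_w$ points, all in the dense open subset $\cT^\circ_{u,v}$. By Proposition~\ref{prop:iso}, $\ev$ is a bijection from the maps counted in (Q2) to these points. Hence $[\cT_{u,v}]=\sum_wc_{u,w}^{v,d}\,\sigma_{w_0w}$, which is the coefficient of $q^d$.

Finally, if $q^e$ occurs in $\sigma_u\star\sigma_{w_0v}$, then $M_e(\Omega_u,X_v)\neq\emptyset$ by (Q2). For a map in this set and each $k$, choose a $k$-subset $K$ with $p_K\neq0$. Lemmas~\ref{lem:order} and~\ref{lem:chain} give $e_k\geq\delta(u[k],K)+\delta(K,v[k])\geq d_k$.
\end{proof}

\begin{thebibliography}{BCMP13}

\bibitem[BCMP13]{BCMP13} A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea and N.~Perrin, \textit{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 477--494.

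\bibitem[BFP99]{BFP99} F.~Brenti, S.~Fomin and A.~Postnikov, \textit{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. (1999), 419--441.

\bibitem[FP97]{FP97} W.~Fulton and R.~Pandharipande, \textit{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem[Ful97]{Ful97} W.~Fulton, \textit{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[GGG23]{GGG23} J.~Gao, S.~Gao and Y.~Gao, \textit{Quantum Bruhat graphs and tilted Richardson varieties}, arXiv:2309.01309.

\bibitem[GGG26]{GGG26} J.~Gao, S.~Gao and Y.~Gao, \textit{Tilted Richardson varieties}, arXiv:2602.05326.

\bibitem[Har77]{Har77} R.~Hartshorne, \textit{Algebraic Geometry}, Springer, 1977.

\bibitem[HY26]{HY26} X.~He and Q.~Yu, \textit{Affine realization of tilted Richardson varieties}, arXiv:2610.14991.

\bibitem[Kat21]{Kat21} S.~Kato, \textit{Frobenius splitting of Schubert varieties of semi-infinite flag manifolds}, Forum Math. Pi 9 (2021); arXiv:1810.07106.

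\bibitem[Kim95]{Kim95} B.~Kim, \textit{Quot schemes for flags and Gromov invariants for flag varieties}, arXiv:alg-geom/9512003.

\bibitem[Kle74]{Kle74} S.~L. Kleiman, \textit{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[KP01]{KP01} B.~Kim and R.~Pandharipande, \textit{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic Geometry and Mirror Symmetry, World Scientific, 2001, 187--201.

\bibitem[Pos01]{Pos01} A.~Postnikov, \textit{Symmetries of Gromov--Witten invariants}, Contemp. Math. 276 (2001), 251--258.

\bibitem[Pos05]{Pos05} A.~Postnikov, \textit{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. 133 (2005), 699--709.

\bibitem[Ric92]{Ric92} R.~W. Richardson, \textit{Intersections of double cosets in algebraic groups}, Indag. Math. 3 (1992), 69--77.

\bibitem[Sot01]{Sot01} F.~Sottile, \textit{Rational curves on Grassmannians: systems theory, reality, and transversality}, Contemp. Math. 276 (2001), 9--42.

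\bibitem[Tho98]{Tho98} J.~F. Thomsen, \textit{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998), 367--376.

\end{thebibliography}

\end{document}
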